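\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}

\newcommand{\CP}{\textsc{Candidate Partition}}
\newcommand{\NNCCM}{\textsc{Accepting NNCCM}}
\newcommand{\CAC}{\textsc{Chain-Antichain Cover}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\XNLP}{\textsf{XNLP}}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}

\newcommand{\decprob}[3]{%
\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
#1\\[.15cm]
\textbf{Input:} #2\\[.1cm]
\textbf{Question:} #3
\end{minipage}}
\end{center}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

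\title{Complexity of Partitioning Candidates into Single-Peaked Elections\\ with Few Parts or Few Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An election is single-peaked if its candidates can be placed on a line along which every voter's preference first rises and then falls.
When candidates are of several kinds, each kind may need a line of its own.
This leads to \CP{}, which asks whether the candidates can be split into $k$ sets that each induce a single-peaked election.
Erd\'elyi, Lackner, and Pfandler introduced this problem, and its complexity is listed as open in the survey of Elkind, Lackner, and Peters.

We settle the problem and classify its complexity with respect to the number~$k$ of parts and the number~$n$ of voters.
\CP{} is \NP-complete, even for two voters.
For every fixed~$k$, however, it is solvable in polynomial time.
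The degree of the polynomial is linear in~$k$, which is unavoidable under the Exponential Time Hypothesis, and the problem is \XNLP-complete for the parameter~$k$.
For the combined parameter $k+n$ we give a fixed-parameter algorithm, based on a connection between single-peaked orders and matchings in non-bipartite graphs.
In contrast, partitioning the candidates into single-crossing elections is \NP-complete already for two parts.
\end{abstract}

\section{Introduction}

Paula plans the program of a cultural center.
Before each season she asks her board to rank the proposed events.
This year there are six proposals, and the three board members answer as follows:
\begin{center}
\begin{tabular}{ll}
member 1: & $a \succ c \succ d \succ f \succ e \succ b$\\
member 2: & $b \succ e \succ f \succ c \succ d \succ a$\\
member 3: & $d \succ f \succ a \succ e \succ b \succ c$
\end{tabular}
\end{center}
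Paula hopes that the rankings are \emph{single-peaked}: the events lie on a line, and each member likes them less and less when moving away from her favorite.
This would rule out majority cycles~\cite{Black48}.
But an event that somebody ranks last must lie at an end of the line, and here three different events are ranked last.
Then Paula notices that $a,d,e$ are concerts and $b,f,c$ are guided walks.
The rankings of the concerts are single-peaked on the line $(a,d,e)$, from quiet to loud.
Those of the walks are single-peaked on $(b,f,c)$, from short to long.
So she can safely pick one concert and one walk by majority.

Next season there will be a hundred proposals, and they will not come with such convenient labels.
(1)~Can Paula test efficiently whether they fall into two or three hidden categories, each of them single-peaked?
(2)~Can she compute the smallest number of categories, and does it help that her board is small?

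Paula is facing the \CP{} problem of \citet{ELP17}.
The literature offers her neither a polynomial-time algorithm nor a hardness result.
Determining the complexity of this problem is the first question of Open Problem~6 in the survey of \citet{survey}, where it is called \textsc{Alternative Partition}.

We answer both of Paula's questions.
The answer to question~(1) is yes, for any fixed number of categories.
The answer to question~(2) is no unless $\textsf{P}=\NP$, even for a board of two.
A small board does help, however, if the number of categories is small as well: then the degree of the polynomial in the running time depends on neither of the two numbers.

\subsection{Related Work}

We refer to the survey~\cite{survey} for an overview of restricted preference domains and concentrate here on recognition problems.

Single-peakedness goes back to \citet{Black48} and can be tested in polynomial time~\cite{BT86,ELO08}.
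\citet{BH11} characterized it by forbidden subelections with at most four candidates.
Since the property is fragile, \citet{FHH14} studied elections that are only nearly single-peaked.
\citet{ELP17} compared nine ways of measuring the distance to single-peakedness and analyzed the complexity of computing them; see also \citet{BCW16} for the deletion of voters or candidates.
Most of these distances are \NP-hard to compute, while candidate deletion admits a polynomial-time algorithm.
The case of candidate partition was left unresolved.
For the single-crossing domain, \citet{JPE18} proved that partitioning the candidates into $k$ sets is \NP-complete for every fixed $k\ge 3$.

An election with two voters is essentially a permutation, so our problem is related to partitioning permutations into simple subsequences.
\citet{Wagner84} showed that partitioning a permutation into $k$ monotone subsequences is \NP-complete, and \citet{DKLZ08} extended the hardness to unimodal subsequences.
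For monotone subsequences, \citet{KSW96} proved that there are only finitely many minimal obstructions when the numbers of increasing and decreasing subsequences are fixed, and \citet{HKLRS13} gave a fixed-parameter algorithm.

We use several ideas from these works.
Our algorithm for fixed~$k$ lets one vote guide the construction of the axes, as \citet{FL20} do for a single axis.
It remembers only four candidates of each partial axis, as does the candidate deletion algorithm of \citet{ELP17}.
Our fixed-parameter algorithm follows the ``iterative localization'' scheme of \citet{HKLRS13}.
In their setting small obstructions come from the perfection of permutation graphs.
We obtain them from a non-bipartite analogue of Fulkerson's reduction from chain partitions to matchings~\cite{Fulkerson56}.

\subsection{Contributions and Organization}

We consider elections with $m$ candidates and $n$ voters, to be split into $k$ parts.
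Section~\ref{sec:prelim} fixes the model and the notation.

Section~\ref{sec:parts} deals with few parts.
We solve \CP{} in time $(m+1)^{4k}(m+n)^{O(1)}$ (Theorem~\ref{thm:xp}).
We then show that the problem is \XNLP-complete for the parameter~$k$, and hence \textsf{W}[$t$]-hard for every~$t$, and that the exponent is optimal up to a constant factor under the Exponential Time Hypothesis (Theorem~\ref{thm:xnlp}).

Section~\ref{sec:voters} deals with few voters.
The problem is \NP-complete for $n=2$ (Theorem~\ref{thm:two}), but it is fixed-parameter tractable for the parameter $k+n$ (Theorem~\ref{thm:fpt}).
The algorithm also shows that minimal no-instances have a number of candidates bounded in terms of $k$ and~$n$.
Already for $k=2$ there is no such bound in terms of $k$ alone.

In Section~\ref{sec:sc} we show that the single-crossing version is \NP-complete for $k=2$ (Theorem~\ref{thm:sc}), the one nontrivial value of $k$ not covered by the hardness result of \citet{JPE18}.
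Table~\ref{tab:results} in Section~\ref{sec:conclusion} collects the results for single-peaked parts.

\section{Model and Preliminaries}
\label{sec:prelim}

\subsection{Elections and Axes}

An \emph{election} consists of a set $C$ of $m$ candidates, a set $N=\{1,\dots,n\}$ of $n\ge1$ voters, and a strict linear order $\succ_i$ on $C$ for each $i\in N$.
For distinct candidates $c,d$ we write
\[
\Delta(c,d)=\{i\in N \mid c\succ_i d\}.
\]
Thus $\Delta(d,c)=N\setminus\Delta(c,d)$.
We say that $c$ \emph{dominates} $d$ if $\Delta(c,d)=N$.
By transitivity, all distinct $c,d,e$ satisfy
\begin{equation}
\label{eq:trans}
\Delta(c,d)\cap\Delta(d,e)\ \subseteq\ \Delta(c,e)\ \subseteq\ \Delta(c,d)\cup\Delta(d,e).
\end{equation}

\begin{definition}
A voter has a \emph{valley} in a sequence of distinct candidates if there are three entries, not necessarily consecutive, of which she ranks the middle one last.
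The sequence is an \emph{axis} if no voter has a valley in it.
A set of candidates is \emph{single-peaked} if it can be arranged as an axis.
\end{definition}

Subsequences and reversals of axes are axes.
We need two further basic facts.

\begin{obs}
\label{obs:local}
For a sequence $(c_1,\dots,c_\ell)$ of distinct candidates, the following are equivalent:
(a)~it is an axis;
(b)~no voter has a valley on three consecutive entries;
(c)~$\Delta(c_1,c_2)\subseteq\Delta(c_2,c_3)\subseteq\dots\subseteq\Delta(c_{\ell-1},c_\ell)$.
\end{obs}

\begin{proof}
Clearly (a) implies (b).
The voters with a valley on $(c_{j-1},c_j,c_{j+1})$ are those in $\Delta(c_{j-1},c_j)\setminus\Delta(c_j,c_{j+1})$, so (b) implies (c).
Condition (c) says that a voter whose preference has started to fall along the sequence keeps falling, which implies (a).
\end{proof}

\begin{obs}
\label{obs:opposite}
If one voter ranks $c_1\succ\dots\succ c_\ell$ and another ranks $c_\ell\succ\dots\succ c_1$, then every axis on $\{c_1,\dots,c_\ell\}$ equals $(c_1,\dots,c_\ell)$ or its reversal.
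\end{obs}

\begin{proof}
For $r<s<t$, each of $c_r$ and $c_t$ is ranked last among $c_r,c_s,c_t$ by one of the two voters.
Hence $c_s$ lies between them on every axis.
\end{proof}

\myparagraph{Example.}
In Paula's election we have $\Delta(a,d)=\{1\}\subseteq\{1,3\}=\Delta(d,e)$ and $\Delta(b,f)=\{2\}\subseteq\{2,3\}=\Delta(f,c)$.
So $(a,d,e)$ and $(b,f,c)$ are axes.

\subsection{\CP}

For $X\subseteq C$, let $\spn(X)$ be the least number of single-peaked sets into which $X$ can be partitioned.
If $Z\subseteq X$, then $\spn(Z)\le\spn(X)$.

\decprob{\CP}{An election and a positive integer $k$.}{Is $\spn(C)\le k$?}

We follow the survey~\cite{survey} in counting $k$ parts; \citet{ELP17} use $k+1$.
Parts may be empty, and we assume $k\le m$.
The problem is in \NP, since the axes form a certificate.

\subsection{Parameterized Complexity}

A problem with parameter $k$ and input size $s$ is \emph{fixed-parameter tractable} if it can be solved in time $f(k)s^{O(1)}$ for a computable function~$f$.
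It is in \XNLP{} if a nondeterministic algorithm solves it in time $f(k)s^{O(1)}$ and, simultaneously, space $f(k)\log s$~\cite{EST15,BGNS21}.
Hardness for \XNLP{} refers to parameterized reductions that run in space $O(f(k)+\log s)$, and it implies \textsf{W}[$t$]-hardness for all~$t$~\cite{BGNS21}.
Unless the Exponential Time Hypothesis (ETH) fails, no algorithm decides in time $f(\kappa)|V|^{o(\kappa)}$ whether a graph $(V,E)$ has a clique of size~$\kappa$~\cite{CHKX06}.

\section{Few Parts}
\label{sec:parts}

\subsection{Tractable Cases: A Fixed Number of Parts}

The $k$ axes are unknown and need not be related to each other.
Nevertheless, the ranking of a single voter gives an order in which all of them can be built at once, from the inside out.

\begin{theorem}
\label{thm:xp}
\CP{} is solvable in time $(m+1)^{4k}(m+n)^{O(1)}$.
With parameter~$k$, it belongs to \XNLP.
\end{theorem}

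\begin{proof}
The \emph{signature} $\sig(\sigma)$ of a sequence $\sigma$ is $\sigma$ itself if $\sigma$ has at most four entries.
Otherwise it consists of the first two and the last two entries of~$\sigma$.
There are at most $(m+1)^4$ signatures.

Let $\sigma$ be an axis and let $c$ be a candidate not on it.
By Observation~\ref{obs:local}, the sequence $c\sigma$ is an axis if and only if no voter has a valley on its first three entries (if there are three).
This can be tested from $c$ and $\sig(\sigma)$.
Moreover, $\sig(c\sigma)=\sig(c\,\sig(\sigma))$.
The same holds for $\sigma c$.

Number the candidates so that $c_1\succ_1\dots\succ_1 c_m$.
Let $\mathcal T_j$ be the set of all tuples $(\sig(\sigma_1),\dots,\sig(\sigma_k))$ such that $\sigma_1,\dots,\sigma_k$ are possibly empty axes that partition $\{c_1,\dots,c_j\}$.
In such a partition, voter~1 ranks $c_j$ last on its axis.
Hence $c_j$ is at an end of this axis, and removing it leaves a partition of $\{c_1,\dots,c_{j-1}\}$ into axes.
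It follows that $\mathcal T_j$ is obtained from $\mathcal T_{j-1}$ by attaching $c_j$, in all ways that pass the test, to one of the two ends of one of the $k$ signatures.
The set $\mathcal T_0$ consists of the tuple of empty sequences, and we accept if $\mathcal T_m\neq\emptyset$.
Each table has at most $(m+1)^{4k}$ entries, which gives the running time.

A nondeterministic algorithm stores only $j$ and one tuple of $\mathcal T_j$, and guesses where to attach the next candidate.
It needs polynomial time and $O(k\log m+\log n)$ space.
\end{proof}

\subsection{Intractable Cases: Axes vs.\ Counters}

We now show that the exponent in Theorem~\ref{thm:xp} has to grow with~$k$.

\begin{theorem}
\label{thm:xnlp}
\CP{} with parameter $k$ is \XNLP-complete.
Unless the ETH fails, it cannot be solved in time $f(k)(m+n)^{o(k)}$ for any computable function~$f$.
\end{theorem}

We reduce from the acceptance problem for nondeterministic nondecreasing checking counter machines.
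\citet{BGNS21} proved that it is \XNLP-complete for the parameter~$\kappa$.

\decprob{\NNCCM}{Positive integers $\kappa$ and $q$ in unary, and a sequence of $T$ \emph{checks} $(j,j',a,a')$ with $j,j'\in\{1,\dots,\kappa\}$ and $a,a'\in\{0,\dots,q\}$.}{Are there integers $0\le x_{j,1}\le\dots\le x_{j,T}\le q$ for each counter $j\in\{1,\dots,\kappa\}$ such that for every~$t$, the $t$-th check $(j,j',a,a')$ satisfies $x_{j,t}\ne a$ or $x_{j',t}\neq a'$?}

The reduction has three steps.
First we make the single-peaked sets of an election coincide with the chains of a given poset that avoid certain triples.
Next we build a gadget that two such chains cannot cover, but in which a third chain can take over at any position.
Finally we use this position as the value of a counter.

Let $(C,<)$ be a poset with a \emph{height} function $h\colon C\to\mathbb Z$ such that $x<y$ implies $h(x)<h(y)$.

\begin{definition}
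A \emph{pattern} is a triple $(X,c,Y)$ with $c\in C$ and $X,Y\subseteq C$ such that
\begin{itemize}
\item all $x\in X$ have $h(x)<h(c)$, and if $x\in X$, $x<x'$, and $h(x')<h(c)$, then $x'\in X$;
\item all $y\in Y$ have $h(y)>h(c)$, and if $y\in Y$, $y'<y$, and $h(y')>h(c)$, then $y'\in Y$.
\end{itemize}
A chain \emph{violates} the pattern if it contains $c$, an element of $X$, and an element of~$Y$.
Given a set of patterns, a chain is \emph{legal} if it violates none of them.
\end{definition}

\begin{lemma}
\label{lem:poset}
For every set $\mathcal F$ of patterns there is an election on $C$ with $2|C|+|\mathcal F|$ voters such that:
\begin{enumerate}
\item[(a)] Every legal chain, in increasing order, is an axis.
Every single-peaked set of at least three candidates is a legal chain.
\item[(b)] If the poset contains $2k+1$ disjoint antichains of size $k$, then $\spn(C)\le k$ if and only if $C$ can be partitioned into $k$ legal chains.
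\end{enumerate}
\end{lemma}

\begin{proof}
All ties in the following rankings are broken by a fixed order of the candidates.
For each $c\in C$ we create two voters.
The first puts the set $\{d\mid d\le c\}$ below all other candidates and, within each of these two tiers, prefers larger height.
The second puts $\{d\mid d\ge c\}$ below all other candidates and, within each tier, prefers smaller height.
Whenever $x<y$, the first voter prefers $y$ and the second prefers~$x$.
So they have no valley in an increasing chain, and they rank every chain in opposite orders.
Moreover, if $c$ is minimal (resp.\ maximal) in a set of candidates, then the first (resp.\ second) voter ranks $c$ last in this set.

For each pattern $(X,c,Y)$ we create one voter with three tiers.
The top tier consists of $X$, $Y$, and all $d\ne c$ with $h(d)=h(c)$.
The middle tier is $\{c\}$, and the bottom tier is the rest.
Within a tier she prefers candidates $d$ with smaller $|h(d)-h(c)|$.
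Consider candidates $x<z<y$.
\begin{itemize}
\item If $h(z)<h(c)$, then the height of $z$ is closer to $h(c)$ than that of $x$, and $z$ is in the top tier whenever $x$ is. So she prefers $z$ to~$x$.
\item If $h(z)>h(c)$, then symmetrically she prefers $z$ to~$y$.
\item If $h(z)=h(c)$ and $z\ne c$, then she prefers $z$ to both $x$ and~$y$.
\item If $z=c$, then she ranks $z$ last of the three exactly if $x\in X$ and $y\in Y$.
\end{itemize}
Hence she has a valley in an increasing chain if and only if the chain violates her pattern.

(a) We have just seen that legal chains are axes.
If three candidates do not form a chain, then each of them is minimal or maximal among the three.
Each is then ranked last by some voter, so they are not single-peaked.
Thus a single-peaked set of at least three candidates is a chain.
By Observation~\ref{obs:opposite} its increasing order is an axis, so the chain is legal.

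(b) One direction follows from~(a).
For the other, take a partition into $k$ single-peaked sets.
The parts of size at most two contain at most $2k$ candidates in total, so they miss one of the antichains.
Its $k$ elements lie in parts that are legal chains, and no two lie in the same part.
Hence all $k$ parts are legal chains.
\end{proof}

A \emph{ladder} of length $L\ge 2$ consists of \emph{rungs} $\{u_r,v_r\}$ for $0\le r\le L$, at consecutive heights.
The two elements of a rung are incomparable, and both are smaller than the elements of all later rungs.
The \emph{ladder patterns} are
\begin{gather*}
(\{v_0\},\,u_1,\,\{u_2,v_2\}),\qquad
(\{u_{L-2},v_{L-2}\},\,u_{L-1},\,\{u_L\}),\\
(\{u_{r-1}\},\,u_r,\,\{v_{r+1}\})\quad\text{for } 1\le r\le L-1.
\end{gather*}
They satisfy the definition of a pattern in any poset containing the ladder, because each of them occupies three consecutive heights.

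\begin{table}[t]
\centering
\caption{The three chains of Lemma~\ref{lem:ladder}(b). The chains $B_\ell$ and $G_\ell$ alternate between the two sides until they reach rung~$L$.}
\label{tab:ladder}
\begin{tabular}{lccccccc}
\toprule
Rung & $0$ & $\dots$ & $\ell$ & $\ell+1$ & $\ell+2$ & $\ell+3$ & $\dots$\\
\midrule
$A_\ell$ & $u_0$ & $\dots$ & $u_\ell$ & & & & \\
$B_\ell$ & $v_0$ & $\dots$ & $v_\ell$ & $v_{\ell+1}$ & $u_{\ell+2}$ & $v_{\ell+3}$ & $\dots$\\
$G_\ell$ & & & & $u_{\ell+1}$ & $v_{\ell+2}$ & $u_{\ell+3}$ & $\dots$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}
\label{lem:ladder}
With respect to the ladder patterns, the following holds.
\begin{enumerate}
\item[(a)] A ladder cannot be partitioned into two legal chains.
\item[(b)] For each $\ell\in\{0,\dots,L-1\}$, the chains $A_\ell,B_\ell,G_\ell$ of Table~\ref{tab:ladder} are legal and partition the ladder.
\end{enumerate}
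\end{lemma}

\begin{proof}
(a) Each of the two chains would contain one element of every rung.
Call the step from rung $r$ to rung $r+1$ \emph{straight} if $u_r$ and $u_{r+1}$ are in the same chain, and \emph{crossed} otherwise.
The first pattern forces the first step to be straight.
The second pattern forces the last step to be crossed.
The remaining patterns forbid a straight step followed by a crossed one, a contradiction.

(b) A violation requires a chain that contains some $u_r$ and meets both neighboring rungs.
This is impossible for $r\in\{\ell,\ell+1\}$.
For $r<\ell$ the three elements are $u_{r-1},u_r,u_{r+1}$ with $r\le L-2$.
For $r\ge\ell+2$ they are $v_{r-1},u_r,v_{r+1}$ with $r\ge 2$.
Neither triple violates a ladder pattern.
\end{proof}

\begin{lemma}
\label{lem:reduction}
There is a logarithmic-space reduction from \NNCCM{} to \CP{} with $k=3\kappa$.
\end{lemma}

\begin{proof}
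Repeating the last check does not change the answer, so we assume $T\ge 6\kappa$.
Let $I_{j,t}\subseteq\{0,\dots,q\}$ be the set of values of counter $j$ that are compatible with a failure of the $t$-th check.
That is, for the check $(j_1,j_2,a_1,a_2)$ we start with $I_{j,t}=\{0,\dots,q\}$ for all~$j$, intersect $I_{j_1,t}$ with $\{a_1\}$, and intersect $I_{j_2,t}$ with $\{a_2\}$.
Each $I_{j,t}$ is a possibly empty interval, and the check is passed if and only if $x_{j,t}\notin I_{j,t}$ for some~$j$.

\myparagraph{The poset.}
Let $L=q+1$.
For each counter $j$ we create a ladder of length $(T+1)L$ with heights $0,\dots,(T+1)L$, called \emph{lane}~$j$.
For each $t\in\{0,\dots,T+1\}$ we add $\kappa$ \emph{switches} of height $tL$.
One of them is distinguished and called~$z_t$.
We let $x<y$ if $h(x)<h(y)$ and at least one of the following holds:
\begin{enumerate}
\item[(i)] $x$ and $y$ are in the same lane;
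\item[(ii)] $x$ or $y$ is a switch;
\item[(iii)] $h(x)<tL<h(y)$ for some integer $t$.
\end{enumerate}
To check transitivity, let $x<y<y'$, where neither $x$ nor $y'$ is a switch.
Then either all three are in the same lane, or (iii) holds for $x$ and~$y'$.

The $3\kappa$ candidates of height $tL$ form an antichain, which we call \emph{gate}~$t$.
For $1\le t\le T+1$, \emph{stage}~$t$ consists of the candidates with heights from $(t-1)L$ to~$tL$, including both gates.
Within a stage, each lane is a ladder of length~$L$, whose rungs we number $0,\dots,L$.
Candidates of different lanes in one stage are incomparable.

\myparagraph{The patterns.}
For $1\le t\le T$, a lane $j$, and $0\le a\le q$, define
\begin{align*}
\Out_{j,t}(a)&=\text{the union of rungs $a,\dots,L-1$ of lane $j$ in stage $t$},\\
\In_{j,t}(a)&=\text{the union of rungs $1,\dots,a+1$ of lane $j$ in stage $t+1$}.
\end{align*}
As different lanes of a stage are incomparable, $(\Out_{j,t}(a),w,\In_{j',t}(a'))$ is a pattern for every switch $w$ of gate~$t$.
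We use the following patterns, where $1\le t\le T$ in (P2)--(P4).
\begin{enumerate}
\item[(P1)] The ladder patterns of each lane within each stage.
\item[(P2)] $(\Out_{j,t}(0),w,\In_{j',t}(q))$ for all $j\neq j'$ and all switches $w$ of gate $t$.
\item[(P3)] $(\Out_{j,t}(a+1),w,\In_{j,t}(a))$ for all $j$, all $0\le a<q$, and all switches $w$ of gate~$t$.
\item[(P4)] $(\Out_{j,t}(\min I_{j,t}),z_t,\In_{j,t}(\max I_{j,t}))$ for all $j$ with $I_{j,t}\ne\emptyset$.
\end{enumerate}
We output the election of Lemma~\ref{lem:poset} and $k=3\kappa$.
It has polynomial size, and each comparison of a voter can be computed from the indices of the candidates in logarithmic space.
There are $T+2\ge 2k+1$ gates.
By Lemma~\ref{lem:poset}(b), it remains to show that the machine accepts if and only if the poset can be partitioned into $3\kappa$ legal chains.

\medskip
$\Rightarrow$ Let the values $x_{j,t}$ pass all checks, and put $x_{j,T+1}=x_{j,T}$.
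At each gate, assign the switches bijectively to the lanes.
For $1\le t\le T$, do this so that $z_t$ goes to a lane $j$ with $x_{j,t}\notin I_{j,t}$.
In stage $t$, cover lane $j$ by $A_\ell,B_\ell,G_\ell$ with $\ell=x_{j,t}$.
Put the switch of lane $j$ at gate $t-1$ in front of $G_\ell$, and its switch at gate $t$ after $A_\ell$.
Every candidate of gate $t-1$ now starts exactly one of these pieces, and every candidate of gate $t$ ends exactly one.
So the pieces of all stages join into $3\kappa$ chains that partition the poset.

The chains respect (P1) by Lemma~\ref{lem:ladder}(b).
Consider the chain through the switch of lane $j$ at gate~$t$, where $1\le t\le T$.
It stays in lane $j$ during stages $t$ and $t+1$, so it respects (P2).
It meets $\Out_{j,t}(a)$ only if $x_{j,t}\ge a$, and it meets $\In_{j,t}(a')$ only if $x_{j,t+1}\le a'$.
Since $x_{j,t}\le x_{j,t+1}$, it respects (P3).
A violation of (P4) would give $\min I_{j,t}\le x_{j,t}\le x_{j,t+1}\le\max I_{j,t}$, contrary to the assignment of~$z_t$.

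\medskip
$\Leftarrow$ Take a partition into $3\kappa$ legal chains.
Each chain contains exactly one candidate of each gate.
Fix a stage $t$, and call the intersections of the chains with this stage \emph{segments}.
A segment meets at most one lane.

Two segments start in rung~$0$ of lane~$j$.
By Lemma~\ref{lem:ladder}(a) they do not cover the lane, so the lane is also met by a segment that starts at a switch.
There are $\kappa$ lanes and only $\kappa$ segments that start at a switch.
Hence each lane is met by exactly one of them, its \emph{entering} segment, and by exactly three segments in total.
Two of these three end in rung $L$ of the lane.
The third ends at a switch; we call it the \emph{leaving} segment.
Thus every switch of gate $t-1$ starts the entering segment of one lane, and every switch of gate $t$ ends the leaving segment of one lane.

Let $e_{j,t}+1$ be the first rung met by the entering segment of lane~$j$, and let $f_{j,t}$ be the last rung met by its leaving segment.
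Both $e_{j,t}$ and $f_{j,t}$ lie in $\{0,\dots,q\}$.
We claim that $e_{j,t}\le f_{j,t}$.
This is clear if the two segments coincide.
If they are different and $f_{j,t}<e_{j,t}$, then both miss rung $f_{j,t}+1$.
The one remaining segment cannot contain both candidates of this rung, a contradiction.

Now let $1\le t\le T$.
By (P2), the switch that ends the leaving segment of lane $j$ in stage $t$ starts the entering segment of the same lane in stage $t+1$.
The chain through this switch meets $\Out_{j,t}(a)$ for all $a\le f_{j,t}$ and $\In_{j,t}(a')$ for all $a'\ge e_{j,t+1}$.
So (P3) gives $f_{j,t}\le e_{j,t+1}$, and altogether
\[
e_{j,1}\le f_{j,1}\le e_{j,2}\le f_{j,2}\le\dots\le f_{j,T}\le e_{j,T+1}.
\]
For the lane $j$ whose switch is $z_t$, pattern (P4) shows that at least one of $f_{j,t}$ and $e_{j,t+1}$ lies outside $I_{j,t}$.
Let $x_{j,t}$ be such a value, and put $x_{j',t}=f_{j',t}$ for all other lanes~$j'$.
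These values are nondecreasing in $t$ and pass every check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xnlp}]
Membership in \XNLP{} is part of Theorem~\ref{thm:xp}, and hardness follows from Lemma~\ref{lem:reduction}.
For the lower bound, let $G$ be a graph with vertices $0,\dots,q$, and let $2\le\kappa\le q+1$.
List the checks $(j,j',a,a')$ for all $1\le j<j'\le\kappa$ and all $a,a'$ that are equal or non-adjacent.
Repeat this list $\kappa q+1$ times, a standard device also used in~\cite{LMS18}.
A clique of size $\kappa$ gives constant counter values that pass all checks.
Conversely, the counters increase at most $\kappa q$ times in total.
In an accepting run they are therefore constant during one repetition, and their values form a clique.
By Lemma~\ref{lem:reduction}, finding a clique of size $\kappa$ thus reduces in polynomial time to \CP{} with $k=3\kappa$.
\end{proof}

In the yes-instances of this reduction, sorting all candidates by height orders every part as an axis.
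Hence the lower bounds also hold when the input prescribes an order of $C$ that all axes have to follow.

\section{Few Voters}
\label{sec:voters}

The reduction above uses many voters.
With a single voter, every set of candidates is single-peaked.
We show that two voters already give \NP-hardness, but that hardness for the parameter $k$ needs an unbounded number of voters.

\subsection{Two Voters}

In this subsection all elections have two voters, and chains and antichains refer to the dominance order.
So the voters rank a chain in the same way and an antichain in opposite ways.
If we view the election as a permutation, these are its increasing and decreasing subsequences.

For elections $D,D'$ on disjoint candidate sets we define two combined elections, both of which keep the rankings within $D$ and within~$D'$.
In $D\oplus D'$, both voters rank all of $D'$ above all of~$D$.
In $D\ominus D'$, voter~1 ranks $D$ above $D'$, and voter~2 ranks $D'$ above~$D$.
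Let $R(x,y)$ be the $\ominus$-combination of $x$ chains with $y$ candidates each.
We call these chains \emph{rows}.

\decprob{\CAC}{An election $D$ with two voters, and integers $a,b\ge0$ in unary with $a+b\ge1$.}{Can the candidates be covered by at most $a$ chains and at most $b$ antichains?}

This problem is \NP-hard as a consequence of Wagner's theorem~\cite{Wagner84}.
Lemma~\ref{lem:cac} in Appendix~\ref{sec:app} gives a many-one reduction.

\begin{theorem}
\label{thm:two}
\CP{} is \NP-complete for every fixed number $n\ge2$ of voters.
\end{theorem}

\begin{proof}
Duplicating a voter changes nothing, so let $n=2$.
Given an instance $(D,a,b)$ of \CAC, put $k=a+b$ and construct the election
\[
R(k,k+1)\ \ominus\ \bigl(D\oplus R(a,k+1)\bigr)\ \ominus\ R(b,k+1).
\]
It has $k$ \emph{left} rows, $a$ \emph{upper} rows, and $b$ \emph{right} rows, so $2k$ rows in total.
Candidates of different rows are incomparable.
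The upper rows dominate~$D$.
A candidate in a left or right row is comparable only to candidates in the same row.

\medskip
$\Rightarrow$ Suppose that $D$ is partitioned into $a$ chains and $b$ antichains, some of which may be empty.
Give each chain its own left row and upper row, and each antichain its own left row and right row.
For a chain, list its left row from worst to best, then its upper row from best to worst, and then the chain from best to worst.
For an antichain, list its left row from worst to best, then the antichain in the order of voter~1, and then its right row from best to worst.
In both cases the sets $\Delta$ of consecutive entries are first $\emptyset$, then $\{1\}$, and then $\{1,2\}$.
By Observation~\ref{obs:local} we have found $k$ axes.

\medskip
$\Leftarrow$ Suppose that the candidates are partitioned into $k$ axes.
On a nonempty axis, let $t_1$ and $t_2$ be the favorites of the two voters, and orient the axis so that $t_1$ does not come after~$t_2$.
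The entries up to $t_1$ form the \emph{first flank}, those from $t_1$ to $t_2$ form the \emph{middle}, and those from $t_2$ on form the \emph{second flank}, with the endpoints included each time.
Both flanks are chains and the middle is an antichain.
A candidate in the middle is not dominated by any candidate of its axis: voter~2 prefers it to all earlier entries, and voter~1 prefers it to all later entries.

Each row has two candidates on a common axis.
The worse one is dominated, so it lies in a flank.
A flank meets at most one row, and there are $2k$ rows and at most $2k$ flanks.
Therefore every flank meets exactly one row, and every row is met by exactly one flank.

If a flank meets $D$, then its row is an upper row.
So at most $a$ flanks meet~$D$.
Next, suppose that the middle of an axis contains a candidate $x$ of $D$ that is in neither flank.
Since $x$ is undominated on this axis, the axis meets no upper row.
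Its second flank thus meets a left or a right row and, being a chain, is contained in that row.
We have $t_2\succ_2 x$, while voter~2 ranks all left rows below~$D$.
So the row is a right row, and there are at most $b$ axes of this kind.
Their middles and the flanks that meet $D$ give the required cover.
\end{proof}

\subsection{Few Voters and Few Parts}

\begin{theorem}
\label{thm:fpt}
\CP{} is solvable in time $2^{O(nk^2(n+\log k))}\,m^{O(1)}$.
In particular, it is fixed-parameter tractable for the parameter $k+n$.
\end{theorem}

At a candidate on an axis, the preferences of some voters are rising and those of the others are falling.
We show that the problem becomes a matching problem once this division of the voters is known for every candidate.
We then show that a partition with one part too many already reveals almost all of these divisions.

\begin{definition}
A \emph{marking} $\mu$ assigns to each candidate $c$ an unordered pair $\mu(c)=\{S,N\setminus S\}$ with $S\subseteq N$.
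A sequence $(c_1,\dots,c_\ell)$ of distinct candidates \emph{fits} $\mu$ if there are sets $S_j\in\mu(c_j)$ with
\[
S_j\subseteq\Delta(c_j,c_{j+1})\subseteq S_{j+1}\qquad\text{for all } j<\ell.
\]
For $X\subseteq C$, let $p_\mu(X)$ be the least number of sequences that fit $\mu$ and partition~$X$.
\end{definition}

By \eqref{eq:trans} and induction, a fitting sequence satisfies
\begin{equation}
\label{eq:fit}
S_i\subseteq\Delta(c_i,c_j)\subseteq S_j\qquad\text{for all } i<j.
\end{equation}
So its subsequences fit as well, and $p_\mu$ is monotone under inclusion.
Its reversal also fits, with the sets $N\setminus S_j$.
By Observation~\ref{obs:local}, every fitting sequence is an axis.
Conversely, every axis fits some marking: take $S_j=\Delta(c_j,c_{j+1})$ for $j<\ell$ and $S_\ell=N$.
Hence
\[
\spn(X)=\min_\mu p_\mu(X).
\]

We define a graph $H_\mu(X)$ whose vertices are the \emph{ports} $(c,S)$ with $c\in X$ and $S\in\mu(c)$.
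Each candidate has two ports.
Ports $(c,S)$ and $(d,S')$ are adjacent if $c\ne d$, $S\subseteq\Delta(c,d)$, and $S'\subseteq\Delta(d,c)$.
We write $\nu(H)$ for the size of a maximum matching in a graph~$H$.

\begin{lemma}
\label{lem:matching}
We have $p_\mu(X)=|X|-\nu(H_\mu(X))$.
In particular, $p_\mu(X)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
The condition $S_j\subseteq\Delta(c_j,c_{j+1})\subseteq S_{j+1}$ says exactly that the ports $(c_j,S_j)$ and $(c_{j+1},N\setminus S_{j+1})$ are adjacent.
So a partition into $p$ nonempty fitting sequences gives a matching of size $|X|-p$.

Conversely, take a matching $M$ and identify the two ports of each candidate.
This gives a loopless multigraph on $X$ of maximum degree two, in which every path component is a fitting sequence.
Along a cycle $c_1,\dots,c_\ell,c_1$ with $\ell\ge2$ we would have
\[
\Delta(c_1,c_2)\subseteq\Delta(c_2,c_3)\subseteq\dots\subseteq\Delta(c_\ell,c_1)\subseteq\Delta(c_1,c_2).
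\]
All these sets would be equal, and voter~1 would have cyclic preferences.
So there is no cycle, and we obtain $|X|-|M|$ paths.
A maximum matching can be found in polynomial time~\cite{Edmonds65}.
\end{proof}

The graph $H_\mu(X)$ need not be bipartite, because we do not know in which direction an axis passes through a candidate.
Still, a large value of $p_\mu$ always has a small witness.
We use Gallai's lemma (see~\cite{LP86}): if each vertex of a connected graph is missed by some maximum matching, then every maximum matching misses exactly one vertex.

\begin{lemma}
\label{lem:small}
If $p_\mu(X)>k$, then we can find in polynomial time a set $O\subseteq X$ with $p_\mu(O)>k$ and $|O|\le 2k+2$.
\end{lemma}

\begin{proof}
Delete candidates one at a time for as long as $p_\mu$ stays above~$k$, and let $O$ be the remaining set.
A single candidate is a fitting sequence, so a deletion lowers $p_\mu$ by at most one.
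Thus $p_\mu(O)=k+1$ and $p_\mu(O\setminus\{c\})=k$ for all $c\in O$.
Let $H=H_\mu(O)$.
Lemma~\ref{lem:matching} gives $\nu(H_\mu(O\setminus\{c\}))=\nu(H)$.
In other words, for each $c\in O$ some maximum matching of $H$ misses both ports of~$c$.

By Gallai's lemma, every maximum matching misses exactly one vertex in each component of~$H$.
This has two consequences.
The graph $H$ has $2|O|-2\nu(H)=2k+2$ components, and the two ports of any candidate lie in different components.

We claim that every $c\in O$ has an isolated port, which proves $|O|\le2k+2$.
Suppose instead that $(c,S)$ is adjacent to $(d,U)$ and that $(c,N\setminus S)$ is adjacent to $(e,W)$.
Then
\[
U\subseteq\Delta(d,c)\subseteq N\setminus S\subseteq\Delta(c,e)
\qquad\text{and}\qquad
W\subseteq\Delta(e,c)\subseteq S\subseteq\Delta(c,d).
\]
If $d\ne e$, then \eqref{eq:trans} yields $U\subseteq\Delta(d,e)$ and $W\subseteq\Delta(e,d)$, so $(d,U)$ and $(e,W)$ are adjacent.
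If $d=e$, then $U=W=\emptyset$, so these two ports are equal.
In both cases the two ports of $c$ lie in one component, a contradiction.
\end{proof}

Next we show that any two good markings are close to each other.

\begin{lemma}
\label{lem:close}
If $p_\mu(X)\le k+1$ and $p_{\mu'}(X)\le k$, then $\mu$ and $\mu'$ differ on at most $nk(k+1)$ candidates of~$X$.
\end{lemma}

\begin{proof}
Intersecting the parts of the two partitions divides $X$ into at most $k(k+1)$ nonempty sets.
Each such set $Y$ has an arrangement that fits $\mu$ and an arrangement that fits~$\mu'$.
We show that the markings differ on at most $n$ candidates of~$Y$.

Let $c\in Y$ be dominated by some $d\in Y$.
By \eqref{eq:fit}, the set chosen for $c$ in a fitting arrangement is $\emptyset$ if $c$ comes before $d$, and it is $N$ otherwise.
So $\mu(c)=\mu'(c)=\{\emptyset,N\}$.

Let $(c_1,\dots,c_\ell)$ be the candidates that are undominated in $Y$, in the order of the arrangement that fits~$\mu$.
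If $\ell=1$, we are done.
Otherwise the sets $D_j=\Delta(c_j,c_{j+1})$ satisfy
\[
\emptyset\ne D_1\subseteq\dots\subseteq D_{\ell-1}\ne N.
\]
A voter in $D_1$ and a voter outside $D_{\ell-1}$ rank $c_1,\dots,c_\ell$ in this order and in the opposite order, respectively.
By Observation~\ref{obs:opposite}, the arrangement that fits $\mu'$ lists these candidates in the same or in the reverse order.
Hence $(c_1,\dots,c_\ell)$ fits both markings.
If $1<j<\ell$ and $D_{j-1}=D_j$, this forces $\mu(c_j)=\mu'(c_j)=\{D_j,N\setminus D_j\}$.
At most $n-2$ indices $j$ have $D_{j-1}\ne D_j$.
Together with $c_1$ and $c_\ell$, this leaves at most $n$ candidates.
\end{proof}

We combine the two lemmas in a bounded search.
Put $\delta=nk(k+1)$ and $\beta=(k+1)2^n$.

\begin{lemma}
\label{lem:compress}
Given $X\subseteq C$ and a marking $\mu$ with $p_\mu(X)\le k+1$, we can find in time $\beta^{\delta+1}(m+n)^{O(1)}$ either a marking $\mu'$ with $p_{\mu'}(X)\le k$, or a set $Z\subseteq X$ with $\spn(Z)>k$ and $|Z|\le(2k+2)\beta^{\delta+1}$.
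\end{lemma}

\begin{proof}
We build a search tree whose nodes carry markings, with $\mu$ at the root.
At a node with marking $\mu'$, we stop and return $\mu'$ if $p_{\mu'}(X)\le k$.
Otherwise we compute a set $O\subseteq X$ for $\mu'$ by Lemma~\ref{lem:small}.
If the node has depth less than $\delta$, it gets one child for each way of changing $\mu'$ at a single candidate of~$O$.
There are $2^{n-1}$ possible marks, so a node has at most $\beta$ children, and the tree has at most $\beta^{\delta+1}$ nodes.

If no marking is returned, let $Z$ be the union of the sets $O$ over all nodes, including those of depth~$\delta$.
Suppose that $p_{\mu^*}(Z)\le k$ for some marking~$\mu^*$.
Since $p_\mu(Z)\le k+1$, Lemma~\ref{lem:close} shows that $\mu$ and $\mu^*$ differ on at most $\delta$ candidates of~$Z$.
At every node we have $p_{\mu'}(O)>k\ge p_{\mu^*}(O)$, so $\mu'$ and $\mu^*$ differ somewhere on~$O$.
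If the node has depth less than~$\delta$, one of its children therefore has one disagreement with $\mu^*$ fewer.
Following such children from the root, we reach a node that agrees with $\mu^*$ on all of $Z$, and hence on its own set~$O$.
This contradiction shows that $\spn(Z)>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We add the candidates one at a time and maintain a marking $\mu$ with $p_\mu(X)\le k$ for the current set~$X$.
A new candidate receives an arbitrary mark, which raises $p_\mu$ by at most one.
Lemma~\ref{lem:compress} then either restores the bound $k$ or proves that $\spn(C)>k$.
There are $m$ rounds, and $\beta^{\delta+1}=2^{O(nk^2(n+\log k))}$.
\end{proof}

Call a set $X$ of candidates \emph{$k$-critical} if $\spn(X)>k$ and $\spn(Z)\le k$ for all proper subsets $Z$ of~$X$.
By the theorem of \citet{BH11}, $1$-critical sets have at most four candidates.
For larger~$k$, a bound still exists, but it has to depend on the number of voters.

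\begin{proposition}
\label{prop:critical}
In an election with $n$ voters, every $k$-critical set has at most $2^{O(nk^2(n+\log k))}$ candidates.
If the number of voters is unrestricted, then there are arbitrarily large $2$-critical sets.
\end{proposition}

\begin{proof}
A $k$-critical set $X$ has $\spn(X)=k+1$, so Lemma~\ref{lem:compress} applies to it.
The lemma must return a set $Z$ with $\spn(Z)>k$, and criticality gives $Z=X$.

For the second claim, apply Lemma~\ref{lem:poset} to a single ladder of length $L\ge4$ with its ladder patterns.
Its rungs give at least five disjoint antichains of size two, so $\spn(C)>2$ by Lemma~\ref{lem:ladder}(a).
For $0\le\ell<L$, the chain $(A_\ell\setminus\{u_\ell\})\cup G_\ell$ misses rung~$\ell$.
It is legal, because every ladder pattern occupies three consecutive rungs and $A_\ell$ and $G_\ell$ are legal.
Together with $B_\ell$ it covers $C\setminus\{u_\ell\}$.
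Hence a $2$-critical subset of $C$ contains all of $u_0,\dots,u_{L-1}$.
\end{proof}

\section{Single-Crossing Parts}
\label{sec:sc}

A set $X$ of candidates is \emph{single-crossing} if the voters can be ordered so that, for all distinct $c,d\in X$, the set $\Delta(c,d)$ is a possibly empty initial or final segment of this order.
In a partition into single-crossing sets, each part may use its own order of the voters.
\citet{JPE18} proved \NP-completeness for every $k\ge3$.
We show that Theorem~\ref{thm:xp} has no counterpart for this domain even when $k=2$, unless $\textsf{P}=\NP$.

\begin{theorem}
\label{thm:sc}
Deciding whether the candidates can be partitioned into two single-crossing sets is \NP-complete.
\end{theorem}

\begin{proof}
The partition and the two voter orders form a certificate.
For hardness we reduce from \textsc{3-Sat}, where each clause contains three distinct variables from $x_1,\dots,x_s$.
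The voters are the $2s$ literals and three further voters $\top$, $\bot$, and~$*$.
For a literal $\lambda$ of the variable $x_i$, let $S_\lambda$ consist of $\top$, $\lambda$, and all literals of $x_1,\dots,x_{i-1}$.
Let $S_*=\{\top,*\}$.
Two sets $S_\lambda,S_{\lambda'}$ are incomparable under inclusion exactly if the literals are complementary, and $S_*$ is incomparable to every~$S_\lambda$.

The candidates come in blocks of three, and all voters rank the blocks in the same order.
There is one special block, which the voters in $S_*$ rank in one order and all others in the opposite order.
We label each of its three pairs by~$S_*$.
For each clause, name its literals so that $S_{\lambda_1}\subset S_{\lambda_2}\subset S_{\lambda_3}$, and create a block $\{a,b,c\}$ that is ranked as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Voters & in $S_{\lambda_1}$ & in $S_{\lambda_2}\setminus S_{\lambda_1}$ & in $S_{\lambda_3}\setminus S_{\lambda_2}$ & not in $S_{\lambda_3}$\\
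\midrule
Ranking & $c\succ b\succ a$ & $b\succ c\succ a$ & $b\succ a\succ c$ & $a\succ b\succ c$\\
\bottomrule
\end{tabular}
\end{center}
We label its three pairs by $\Delta(c,b)=S_{\lambda_1}$, $\Delta(c,a)=S_{\lambda_2}$, and $\Delta(b,a)=S_{\lambda_3}$.

Pairs from different blocks impose no condition on the order of the voters.
Every label contains $\top$ and does not contain~$\bot$.
Up to reversal, a voter order has $\top$ before $\bot$, and then no label can be a final segment.
So a set of candidates is single-crossing if and only if the labels of its pairs can all be made initial segments, that is, if and only if they are nested.

\medskip
$\Rightarrow$ Given a satisfying assignment, put into the first part one pair from each clause block whose label belongs to a true literal.
These labels are nested.
The second part consists of the special block and one candidate of each clause block, so its only label is~$S_*$.

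\medskip
$\Leftarrow$ One of the two parts contains two candidates of the special block.
It then contains at most one candidate of each clause block.
So the other part contains a pair from every clause block.
The labels of these pairs are nested, and hence they select a literal of each clause without selecting two complementary literals.
Thus the formula is satisfiable.
\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclusion}

\begin{table}[t]
\centering
\caption{Complexity of \CP{} with $n$ voters and $k$ parts.}
\label{tab:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
 & $k$ constant & $k$ parameter & $k$ unrestricted\\
\midrule
$n\ge2$ constant & P (Thm.~\ref{thm:xp}) & FPT (Thm.~\ref{thm:fpt}) & NP-complete (Thm.~\ref{thm:two})\\
$n$ parameter & P (Thm.~\ref{thm:xp}) & FPT (Thm.~\ref{thm:fpt}) & para-NP-hard (Thm.~\ref{thm:two})\\
$n$ unrestricted & P (Thm.~\ref{thm:xp}) & XNLP-complete (Thm.~\ref{thm:xnlp}) & NP-complete (Thm.~\ref{thm:two})\\
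\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:results} shows the complexity of \CP{} for all combinations of restrictions on the numbers of parts and voters.
The problem is hard in general, but the case that matters for explaining an election, a small number of parts, is solvable in polynomial time.
This sets the single-peaked domain apart from the single-crossing domain, where the problem is \NP-complete for every fixed $k\ge2$.

Several questions remain.
The exponent $4k$ in Theorem~\ref{thm:xp} has the right order of growth, but a smaller constant would matter in practice.
We do not know whether the dependence on $k$ and $n$ in Theorem~\ref{thm:fpt} can be made single-exponential, or whether the problem has a polynomial kernel for these parameters.

Another direction is approximation.
A largest single-peaked subset can be found in polynomial time~\cite{ELP17}, so the greedy algorithm for set cover approximates $\spn(C)$ within a factor of $O(\log m)$.
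Our results do not decide whether a constant factor is possible.

Finally, the survey~\cite{survey} also asks about partition problems for other domains.
Preferences that are single-peaked on a circle or on a tree are natural next cases.
Our algorithms rely on the description of axes by consecutive triples in Observation~\ref{obs:local}, which does not carry over directly to these domains.

\appendix

\section{Missing Proofs}
\label{sec:app}

\citet{Wagner84} proved that it is \NP-complete to decide whether a permutation can be partitioned into at most $k$ monotone subsequences.
The proof of Theorem~\ref{thm:two} uses the version in which the numbers of increasing and decreasing subsequences are prescribed separately.
For completeness, we derive it from Wagner's statement.

\begin{lemma}
\label{lem:cac}
\CAC{} is \NP-hard.
\end{lemma}

\begin{proof}
Let $D$ be a two-voter election with $m$ candidates, and let $1\le k\le m$.
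Wagner's problem asks whether, for some $i\in\{0,\dots,k\}$, the election $D$ can be covered by $i$ chains and $k-i$ antichains.
Put $b=m+k$, and for $0\le i\le k$ let
\[
D_i=D\oplus R(i+1,m+i)\oplus R(i,b+1).
\]
Let $\alpha_i$ be the least number of chains that cover $D_i$ together with $b$ antichains.

An antichain of $D_i$ lies within one of the three summands, while chains from different summands can be united.
With $x$ chains, $R(x,y)$ needs no antichain.
With fewer chains it needs exactly $y$ antichains, since some row is not met by any chain.
It follows that fewer than $i$ chains do not suffice for~$D_i$, because of the last summand.
On the other hand, $i+1$ chains suffice, as $D$ is covered by $m\le b$ singletons.
With exactly $i$ chains, the second summand uses $m+i$ antichains and leaves $k-i$ for~$D$.
Therefore $\alpha_i=i$ if $D$ can be covered by $i$ chains and $k-i$ antichains, and $\alpha_i=i+1$ otherwise.

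Now consider $D^*=D_0\ominus\dots\ominus D_k$.
Here a chain lies within one $D_i$, while antichains from different $D_i$ can be united.
So, together with $b$ antichains, $D^*$ needs exactly $\sum_i\alpha_i$ chains.
With $a=\sum_{i=0}^{k}(i+1)-1$, the instance $(D^*,a,b)$ is a yes-instance if and only if $\alpha_i=i$ for some~$i$.
\end{proof}

\end{document}
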